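\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Et}{\widetilde{\mathbb E}}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ind}{\mathbf 1}
\newcommand{\hs}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{\bfseries Relative-error Gaussian and bootstrap approximations for small ball probabilities in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

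\begin{abstract}
We determine how small a centered ball can be if its probability under a normalized sum of i.i.d.\ Hilbert-valued observations is to remain asymptotically equivalent to its Gaussian probability. Let $\Gamma$ be the covariance operator, and write the squared radius as $\tr\{\Gamma(I+\theta\Gamma)^{-1}\}$. Under a bounded $p$-th moment, $2<p\le4$, the ratio of the two probabilities tends to one whenever $\theta=o(n^{1-2/p})$. This range is optimal for every $\Gamma$ of infinite rank. The result needs no exponential moments, no smoothness of the distribution and no eigenvalue decay condition, and a triangular-array version covers Euclidean spaces of growing dimension. The proof combines a dimension-free relative bound for Laplace transforms with a local limit theorem under exponential tilting. Under a fourth moment, the empirical and multiplier bootstraps have vanishing relative error in the same range. For the Cram\'er--von Mises statistic, we show that the limiting distribution function has vanishing relative error uniformly on $[x_n,\infty)$ if and only if $\sqrt n\,x_n\to\infty$.
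\end{abstract}

\section{Introduction}
\subsection{Overview}

Many statistics are squared Hilbert norms of sums of independent observations. Examples are Pearson's chi-square, the Cram\'er--von Mises statistic and the maximum mean discrepancy. Their upper tails measure lack of fit. Their lower tails measure the chance of an unusually close fit, which matters when data are screened for excessive regularity, or when random samples are redrawn until they are well balanced.

Let $X_1,\dots,X_n$ be i.i.d.\ centered random elements of a separable Hilbert space $\h$, with covariance operator $\Gamma$. Put $S_n=n^{-1/2}\sum_iX_i$ and let $Z\sim N_\h(0,\Gamma)$. We ask for which sequences $x_n\to0$ one has
\begin{equation}\label{ratio}
\frac{\Pp(\|S_n\|^2\le x_n)}{\Pp(\|Z\|^2\le x_n)}\longrightarrow1 .
\end{equation}
This is the lower-tail counterpart of Cram\'er's problem on moderate deviations.

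The denominator in \eqref{ratio} is well understood. Its exact asymptotics were found by Sytaya \cite{Sytaya}; see also \cite{DMZ,Lifshits} and the survey \cite{LiShao}. For the numerator, the main general tools are Berry--Esseen bounds on balls. With four moments and sufficiently many nonzero eigenvalues, the additive error has the optimal order $n^{-1}$ \cite{BG,GZ}, and bounds suited to growing dimension appear in \cite{FK,Zhilova}. Such bounds give \eqref{ratio} only when the Gaussian probability is much larger than $n^{-1}$. For the covariance of the Brownian bridge, they therefore stop when $x_n$ is of order $1/\log n$.

Relative-error results are available for the upper tail, under exponential-type moment conditions; see \cite{BR,FLS}. Small deviations of real random walks in the supremum norm were treated on the logarithmic scale by Mogul'skii \cite{Mog}. We know of no earlier general result that establishes \eqref{ratio} in infinite dimensions below the level of the additive bounds. The difficulty is that a small ball constrains a growing number of dependent coordinates, and the change of measure that centers the problem destroys the independence of the summands.

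In this paper we find the optimal range for \eqref{ratio} under a $p$-th moment bound, for every $2<p\le4$ and every covariance operator of infinite rank. For the Brownian bridge covariance and $p=4$, the range is $x_n\gg n^{-1/4}$, which reaches probabilities of size $\exp\{-o(n^{1/4})\}$.

\subsection{Our contributions}
\begin{itemize}
\item We prove \eqref{ratio} for triangular arrays under a Lindeberg-type condition at the scale of the saddle point (Theorem~\ref{thm:main}). The resulting range is optimal both in a fixed Hilbert space and for isotropic vectors of growing dimension (Propositions~\ref{prop:fixed} and~\ref{prop:iso}).

\item We establish a non-asymptotic relative bound for the Laplace transform of the squared norm (Theorem~\ref{thm:laplace}). It has an absolute constant and allows non-identically distributed summands. One ingredient is a Gaussian domination inequality of the kind used for Coulomb gases in \cite{FP,Kennedy}. We combine it with an integration by parts, which discounts the directions of large variance.

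\item We show that two standard bootstraps estimate these very small probabilities with vanishing relative error (Theorem~\ref{thm:boot}). We also find the exact range of \eqref{ratio} for the Cram\'er--von Mises statistic (Proposition~\ref{prop:cvm}).
\end{itemize}

Section~\ref{sec:main} states the approximation results and Section~\ref{sec:app} gives the applications. All proofs are in the Appendices.

\subsection{Notation}
Hilbert spaces are real and separable, with inner product $\la\cdot,\cdot\ra$ and norm $\|\cdot\|$. We write $I$ for the identity, $\|\cdot\|_\hs$ for the Hilbert--Schmidt norm and $\det$ for the Fredholm determinant. The eigenvalues of $\Gamma$ are $\lambda_1\ge\lambda_2\ge\cdots$, with orthonormal eigenvectors $e_1,e_2,\dots$. The letter $C$ denotes an absolute constant whose value may change, and $a_n\sim b_n$ means $a_n/b_n\to1$. We use the functions
\[
\ell(b)=\min(b,b^2),\qquad \varrho(t)=t^2/2-1+\cos t,\qquad \chi(t)=\varrho'(t)=t-\sin t .
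\]
In a triangular array, the space, the distributions and the parameter $\theta$ may all depend on $n$. We usually suppress this dependence.

\section{Relative-error approximation results}\label{sec:main}
\subsection{Preliminaries}

Let $\xi_1,\dots,\xi_n$ be independent, centered and square integrable in $\h$. Let $S_n=\sum_i\xi_i$ have covariance operator $\Gamma\ne0$, and let $Z\sim N_\h(0,\Gamma)$. The \emph{i.i.d.\ case} is $\xi_i=X_i/\sqrt n$ with $X_i$ i.i.d. For $\theta>0$, define
\[
h(\theta)=\E e^{-\theta\|Z\|^2/2}=\det(I+\theta\Gamma)^{-1/2},
\]
and
\[
x(\theta)=\sum_j\frac{\lambda_j}{1+\theta\lambda_j},\qquad
\sigma^2(\theta)=\frac12\sum_j\Big(\frac{\theta\lambda_j}{1+\theta\lambda_j}\Big)^2,\qquad
\Psi(\theta)=\frac{h(\theta)\,e^{\theta x(\theta)/2}}{\sqrt{2\pi}\,\sigma(\theta)} .
\]
If the law of $Z$ is tilted by $e^{-\theta\|Z\|^2/2}$, then $\theta\|Z\|^2/2$ has mean $\theta x(\theta)/2$ and variance $\sigma^2(\theta)$. The function $x(\theta)$ decreases from $\tr\Gamma$ to $0$. We denote its inverse by $\theta(x)$, and set $\theta(x)=0$ for $x\ge\tr\Gamma$. The quantity $\Psi(\theta)$ is Sytaya's saddle point approximation to $\Pp\{\|Z\|^2\le x(\theta)\}$. Finally, put
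\[
\Delta_n(\theta)=\sum_{i=1}^n\E\,\ell\big(\theta\|\xi_i\|^2\big).
\]

\subsection{Gaussian approximation}

Our main result extends Sytaya's formula to non-Gaussian sums.

\begin{theorem}\label{thm:main}
Consider a triangular array in the i.i.d.\ case, and assume that
\begin{enumerate}[label={(A.\arabic*)}]
\item\label{A1} $\sigma(\theta)\to\infty$;
\item\label{A2} $\Delta_n(\theta)\to0$.
\end{enumerate}
Then, uniformly for $w$ in compact subsets of $\R$,
\begin{equation}\label{saddle}
\Pp\big\{\|S_n\|^2\le x(\theta)+2w/\theta\big\}\sim e^{w}\,\Psi(\theta).
\end{equation}
The same formula holds for $Z$ under \ref{A1} alone. In particular, \eqref{ratio} holds with $x_n=x(\theta)$.
\end{theorem}

Condition \ref{A1} places the radius in the lower tail and requires that many directions contribute. It is automatic when $\Gamma$ is fixed with infinite rank and $x(\theta)\to0$. Condition \ref{A2} says that the summands are small on the scale $\theta^{-1/2}$. For $2<p\le4$ we have $\ell(b)\le b^{p/2}$, and hence
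\begin{equation}\label{lyap}
\Delta_n(\theta)\le\theta^{p/2}\,n^{1-p/2}\,\E\|X_1\|^p .
\end{equation}

The next two propositions show that the resulting range cannot be enlarged. For a fixed $\Gamma$, let $\mathcal P_p(\Gamma,K)$ be the class of centered laws on $\h$ with covariance $\Gamma$ and $\E\|X_1\|^p\le K$, and set
\[
\mathcal E_n(x)=\sup_{\mathcal P_p(\Gamma,K)}\ \sup_{y\ge x}\left|\frac{\Pp(\|S_n\|^2\le y)}{\Pp(\|Z\|^2\le y)}-1\right| .
\]

\begin{proposition}\label{prop:fixed}
Let $\Gamma$ have infinite rank, let $2<p\le4$ and $K>\E\|Z\|^p$, and let $x_n>0$.
\begin{enumerate}[label=(\roman*)]
\item If $\theta(x_n)/n^{1-2/p}\to0$, then $\mathcal E_n(x_n)\to0$.
\item If $\liminf_n\theta(x_n)/n^{1-2/p}>0$, then $\limsup_n\mathcal E_n(x_n)>0$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:iso}
Let $\h=\R^d$ and $\Gamma=I$, where $d=d_n$. Let $x_n=d-u_n\sqrt{2d}$, where $u_n\to\infty$ and $u_n\le\sqrt{d/8}$.
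\begin{enumerate}[label=(\roman*)]
\item If $\E\|X_1\|^4=O(d^2)$ and $u_n^2d/n\to0$, then \eqref{ratio} holds.
\item If $u_n^2d/n\to c\in(0,\infty)$, there are centered laws with covariance $I$ and $\E\|X_1\|^4\le6d^2$ for which the ratio in \eqref{ratio} has lower limit at least $e^{c/4}$.
\end{enumerate}
\end{proposition}

\begin{remark}\label{rem:ex}
We illustrate Proposition~\ref{prop:fixed} with $p=4$, where the range is $\theta=o(\sqrt n)$.
\begin{enumerate}[label=(\alph*)]
\item If $\lambda_j\asymp j^{-\beta}$ with $\beta>1$, then $x(\theta)\asymp\theta^{1/\beta-1}$ and $-\log\Psi(\theta)\asymp\theta^{1/\beta}$. The range is $x_n\gg n^{-(\beta-1)/(2\beta)}$, and it reaches probabilities $\exp\{-o(n^{1/(2\beta)})\}$.
\item If $\lambda_j\asymp e^{-j}$, then $x(\theta)\asymp\theta^{-1}\log\theta$. The range is $x_n\gg n^{-1/2}\log n$, and it reaches probabilities $\exp(-c\log^2n)$ for some $c>0$.
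\end{enumerate}
\end{remark}

The proof of Theorem~\ref{thm:main} rests on a bound for Laplace transforms, which holds under a finer condition than \ref{A2}. For $0\le t\le1$, let $b_i(t)=\theta\la(I+t\theta\Gamma)^{-1}\xi_i,\xi_i\ra$, and define
\[
\delta_n(\theta)=\sum_{i=1}^n\E\,\ell\big(b_i(1)\big),\qquad
\Lambda_n(\theta)=\int_0^1\sum_{i=1}^n\E\Big[b_i(t)\,e^{-1/(16b_i(t))}\Big]dt .
\]
Both quantities are nondecreasing in $\theta$. Since $b_i(t)\le\theta\|\xi_i\|^2$ and $e^{-1/(16b)}\le\min(1,6b)$,
\begin{equation}\label{compare}
\delta_n(\theta)\le\Delta_n(\theta),\qquad\Lambda_n(\theta)\le6\Delta_n(\theta).
\end{equation}

\begin{theorem}\label{thm:laplace}
Let $\xi_1,\dots,\xi_n$ be independent, not necessarily identically distributed. If $\delta_n(\theta)+\Lambda_n(\theta)\le1$, then
\[
\sup_{a\in\h}\Big|\E e^{-\theta\|S_n-a\|^2/2}-\E e^{-\theta\|Z-a\|^2/2}\Big|\le C\big\{\delta_n(\theta)^{1/2}+\Lambda_n(\theta)\big\}\,h(\theta).
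\]
\end{theorem}

The error is proportional to $h(\theta)$, however small that number is. The term $\delta_n$ controls the characteristic function in the region that carries the Gaussian integral. The term $\Lambda_n$ controls its possible returns to modulus one, which occur for lattice laws. When the distribution function is log-concave, these two terms also suffice for the probability itself.

\begin{proposition}\label{prop:lc}
Consider a triangular array of independent summands satisfying \ref{A1}. Suppose that $\delta_n(2\theta)+\Lambda_n(2\theta)\to0$ and that $x\mapsto\Pp(\|S_n\|^2\le x)$ is log-concave for every $n$. Then \eqref{saddle} holds.
\end{proposition}

We do not obtain a rate of convergence in Theorem~\ref{thm:main}, and we do not determine the optimal range over $\mathcal P_p(\Gamma,K)$ for $p>4$.

\subsection{Bootstrap approximation}

The approximation $\Psi(\theta)$ depends on a growing number of eigenvalues of $\Gamma$, which is usually unknown. Let $\bar X$ be the sample mean. The empirical bootstrap (EB) and the Gaussian multiplier bootstrap (MB) use
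\[
S_n^{\mathrm{EB}}=\frac1{\sqrt n}\sum_{i=1}^n(X_i^*-\bar X),\qquad
S_n^{\mathrm{MB}}=\frac1{\sqrt n}\sum_{i=1}^nz_i(X_i-\bar X).
\]
Here the $X_i^*$ are drawn from the sample with replacement, and the $z_i$ are i.i.d.\ standard normal, independent of the sample. We write $\Pp^\star$ for probability given the sample.

\begin{theorem}\label{thm:boot}
In the i.i.d.\ case, assume \ref{A1} and $\theta^2\,\E\|X_1\|^4/n\to0$. Then, for $\star\in\{\mathrm{EB},\mathrm{MB}\}$,
\[
\frac{\Pp^\star\{\|S_n^\star\|^2\le x(\theta)\}}{\Pp\{\|S_n\|^2\le x(\theta)\}}\longrightarrow1\quad\text{in probability}.
\]
\end{theorem}

Thus, under a fourth moment, estimating $\Gamma$ does not shorten the range.

\section{Applications to statistical inference}\label{sec:app}

\subsection{The Cram\'er--von Mises statistic}

Let $F_n$ be the empirical distribution function of i.i.d.\ uniform variables $U_1,\dots,U_n$ on $[0,1]$, and let
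\[
\omega_n^2=n\int_0^1\{F_n(s)-s\}^2ds .
\]
Its limit in law, $\omega^2$, satisfies $\Pp(\omega^2\le x)\sim\sqrt{8/\pi}\,e^{-1/(8x)}$ as $x\to0$ \cite{AD}. See \cite{CF} for the finite-sample distribution. Proposition~\ref{prop:fixed} gives relative accuracy for $x\gg n^{-1/4}$. For this particular statistic, Proposition~\ref{prop:lc} gives a larger range, and that range is exact.

\begin{proposition}\label{prop:cvm}
For a sequence $x_n>0$,
\[
\sup_{x\ge x_n}\left|\frac{\Pp(\omega_n^2\le x)}{\Pp(\omega^2\le x)}-1\right|\to0
\qquad\text{if and only if}\qquad\sqrt n\,x_n\to\infty .
\]
\end{proposition}

In particular, $\Pp(\omega_n^2\le x_n)\sim\sqrt{8/\pi}\,e^{-1/(8x_n)}$ whenever $n^{-1/2}\ll x_n\ll1$.

\subsection{Pearson's statistic with many cells}

For $d+1$ equiprobable cells, Pearson's statistic equals $\|S_n\|^2$, where $X_1$ is isotropic in a $d$-dimensional space and $\|X_1\|^2=d$. Proposition~\ref{prop:iso} shows that the chi-square lower-tail probability at $d-u_n\sqrt{2d}$ has vanishing relative error if $u_n\to\infty$, $u_n\le\sqrt{d/8}$ and $u_n^2=o(n/d)$.

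\subsection{Maximum mean discrepancy}

Let $k$ be a measurable positive definite kernel with a separable reproducing kernel Hilbert space. Let $Y_1,\dots,Y_n$ be i.i.d.\ with law $P$ and empirical law $P_n$. The maximum mean discrepancy \cite{Gretton} satisfies $n\,\mathrm{MMD}^2(P_n,P)=\|S_n\|^2$, where $X_i=k(\cdot,Y_i)-\E k(\cdot,Y_i)$. Moreover, $\E\|X_1\|^4\le16\,\E k(Y_1,Y_1)^2$. Suppose that this moment is finite and that $\lambda_j\asymp j^{-\beta}$. By Remark~\ref{rem:ex} and Theorem~\ref{thm:boot}, the Gaussian and bootstrap approximations to $\Pp\{n\,\mathrm{MMD}^2(P_n,P)\le x_n\}$ have vanishing relative error for $n^{-(\beta-1)/(2\beta)}\ll x_n\ll1$.

\newpage
\appendix

\section{Appendix: Preliminary lemmas}

\begin{lemma}\label{lem:elem}
For $t\in\R$ and $b\ge0$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $0\le\varrho(t)\le\min(t^2/2,t^4/24)$ and $|\chi(t)|\le|t|^3/6$.
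\item $3\varrho(t)\le\chi(t)\sin t+4t^2\ind\{|t|>1\}$.
\item $b(1-\cos t)\le\varrho(t)+2\ell(b)$.
\item If $Y\ge0$ and $\E\ell(Y)\le1$, then $(\E Y)^2\le2\E\ell(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Taylor's formula. For (ii), if $|t|\le1$, then
\[
\chi(t)\sin t\ge\tfrac{19}{120}|t|^3\cdot\tfrac56|t|\ge t^4/8\ge3\varrho(t).
\]
If $|t|>1$, then $|\chi(t)\sin t|\le2t^2$ and $3\varrho(t)\le3t^2/2$.

For (iii), the even function $6\varrho(t)-(1-\cos t)^2$ vanishes at $0$ and has second derivative $4(1-\cos t)^2$, so it is nonnegative. Hence
\[
b(1-\cos t)\le(1-\cos t)^2/6+3b^2/2\le\varrho(t)+2b^2 .
\]
Also $b(1-\cos t)\le2b$. For (iv), use $(\E Y)^2\le2\E[Y^2\ind\{Y\le1\}]+2(\E[Y\ind\{Y>1\}])^2$ and $\E[Y\ind\{Y>1\}]\le1$.
\end{proof}

For the next lemma, let $\mu$ be a finite measure on $\R^d$ with $\int ff^\top\mu(df)=\Gamma$. Put $B_t=(I+t\Gamma)^{-1}$, $B=B_1$ and $\beta_t(f)=\la B_tf,f\ra$. For a unit vector $e$ we have $\int\la B^{1/2}e,f\ra^2\mu(df)=\la B\Gamma e,e\ra\le1$. The Cauchy--Schwarz inequality therefore gives
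\begin{equation}\label{bessel}
\Big\|B^{1/2}\!\int g(f)\,f\,\mu(df)\Big\|^2\le\int g^2\,d\mu\qquad\text{for all }g\in L^2(\mu).
\end{equation}
For $\zeta\in\R^d$, write $t_f=\la\zeta,f\ra$ and $R(\zeta)=\int\varrho(t_f)\,\mu(df)$. For $0\le s\le1$, let $\E_s$ denote expectation over $\zeta$ under the law whose density with respect to $N(0,B)$ is proportional to $e^{sR}$. This law has Gaussian tails, because $R(\zeta)\le\la\Gamma\zeta,\zeta\ra/2$.

\begin{lemma}[Gaussian domination and integration by parts]\label{lem:ward}
Let $\mu$ be symmetric and let $0\le s\le1$.
\begin{enumerate}[label=(\roman*)]
\item For every $f\in\R^d$, $\E_se^{t_f}\le e^{\beta_{1-s}(f)/2}$.
\item If $\psi:[0,\infty)\to[0,1]$ is $C^1$ with $0\le\psi'\le1$, then
\begin{multline*}
2\,\E_s[R\psi(R)]\le2\,\E_s[\psi(R)]\int\ell(\beta_1)\,d\mu
+4\int\E_s\big[t_f^2\ind\{|t_f|>1\}\big]\mu(df)\\
+\|\psi'\|_\infty\int\E_s\chi(t_f)^2\,\mu(df).
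\end{multline*}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the classical argument from positive definiteness; compare \cite{FP}. Let $M=B_{1-s}$. With respect to $N(0,M)$, the law of $\zeta$ has density proportional to $\Phi(\zeta)=\exp\{-s\int(1-\cos t_f)\mu(df)\}$. This is the characteristic function of a compound Poisson vector $Y$. For $G\sim N(0,M)$,
\[
\E\big[e^{\la G,f\ra}\Phi(G)\big]=e^{\la Mf,f\ra/2}\,\E\Phi(G+Mf)
=e^{\la Mf,f\ra/2}\,\E\big[e^{\mathrm i\la Mf,Y\ra}e^{-\la MY,Y\ra/2}\big].
\]
The last expectation is at most $\E e^{-\la MY,Y\ra/2}=\E\Phi(G)$, which proves (i).

For (ii), the Lebesgue density of $\zeta$ is proportional to $\exp\{-\la B^{-1}\zeta,\zeta\ra/2+sR\}$. Integration by parts in the direction $Bf$ gives
\begin{multline*}
\E_s\big[\psi(R)\chi(t_f)\{t_f-s\la Bf,\nabla R\ra\}\big]\\
=\E_s\big[\psi(R)\beta_1(f)(1-\cos t_f)+\psi'(R)\chi(t_f)\la Bf,\nabla R\ra\big].
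\end{multline*}
We integrate this identity against $\mu(df)$. Since $\nabla R=\int\chi(t_f)f\,\mu(df)$, inequality \eqref{bessel} gives $0\le\la B\nabla R,\nabla R\ra\le\int\chi(t_f)^2\mu(df)$. Using $t\chi(t)-\chi(t)^2=\chi(t)\sin t$, we obtain
\begin{multline*}
\E_s\Big[\psi(R)\int\chi(t_f)\sin t_f\,\mu(df)\Big]\\
\le\E_s\Big[\psi(R)\int\beta_1(f)(1-\cos t_f)\,\mu(df)\Big]+\|\psi'\|_\infty\int\E_s\chi(t_f)^2\mu(df).
\end{multline*}
Apply Lemma~\ref{lem:elem}(ii) on the left and Lemma~\ref{lem:elem}(iii) on the right, and subtract $\E_s[R\psi(R)]$ from both sides.
\end{proof}

\section{Appendix: Proofs of results in Section~\ref{sec:main}}

Replacing $\xi_i$ by $\sqrt\theta\,\xi_i$ reduces each general statement to $\theta=1$. In that normalization we write $S=S_n$ and
\[
B=(I+\Gamma)^{-1},\quad W=\tfrac12\|S\|^2,\quad m=\tfrac12\tr(B\Gamma),\quad\sigma^2=\tfrac12\tr\{(B\Gamma)^2\},
\]
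and we abbreviate $h(1),\Delta_n(1),\delta_n(1),\Lambda_n(1)$ to $h,\Delta,\delta,\Lambda$. The tilted expectation is $\Et Y=\E[Ye^{-W}]/\E e^{-W}$.

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:laplace}.}
Take an orthonormal basis of $\h$ consisting of eigenvectors of $\Gamma$. Projection onto finitely many of them does not increase any $b_i(t)$. By dominated convergence, it suffices to treat $\h=\R^d$.

\medskip\noindent\textbf{Step 1.}
Let $\varphi_i$ be the characteristic function of $\xi_i$, let $s_i^2(\zeta)=\E_\xi\la\zeta,\xi_i\ra^2$, and put
\[
\Pi(\zeta)=\prod_{i=1}^n\varphi_i(\zeta)\,e^{s_i^2(\zeta)/2}.
\]
Write $e^{-\|y\|^2/2}$ as the Fourier transform of the standard Gaussian law. With $\zeta\sim N(0,B)$, this gives
\begin{equation}\label{fourier}
\E e^{-\|S-a\|^2/2}=h\,\E\big[e^{-\mathrm i\la\zeta,a\ra}\Pi(\zeta)\big],\qquad
\E e^{-\|Z-a\|^2/2}=h\,\E e^{-\mathrm i\la\zeta,a\ra}.
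\end{equation}
It is therefore enough to bound $\E|\Pi-1|$.

Let $\xi_i'$ be an independent copy of $\xi_i$, and let $\mu$ be one half of the sum of the laws of $\xi_i-\xi_i'$. This measure is symmetric, and its second moment matrix is $\Gamma$. Define $R$ as in Appendix~A. The inequality $|\varphi_i|\le\exp\{-(1-|\varphi_i|^2)/2\}$ gives $|\Pi|\le e^R$. Hence
\begin{equation}\label{split}
|\Pi-1|\le\min(|\Pi-1|,2)+(e^R-1).
\end{equation}

\noindent\textbf{Step 2.}
Define the following functions of $\zeta$:
\[
A=\sum_i\E_\xi\varrho(\la\zeta,\xi_i\ra),\quad
Q=\sum_i\E_\xi\chi(\la\zeta,\xi_i\ra),\quad
V=\sum_is_i^4,\quad T=A+|Q|+V .
\]
Put $y_i=\varphi_i-1$, so that $|y_i|\le s_i^2/2$. On $\{T\le1\}$ we have $|y_i|\le1/2$ and
\begin{equation}\label{logPi}
\Pi=\exp\Big(A-\mathrm iQ+\sum_i\{\log(1+y_i)-y_i\}\Big).
\end{equation}
The exponent has modulus at most $T$. It follows that $\min(|\Pi-1|,2)\le2T$ everywhere.

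Given $\xi_i$, the variable $\la\zeta,\xi_i\ra$ is $N(0,b_i(1))$. By Lemma~\ref{lem:elem}(i) and (iv),
\[
\E A\le\delta,\qquad\E V\le3\sum_i\{\E b_i(1)\}^2\le6\delta .
\]
The function $Q$ is odd, so $\E Q=0$. Apply the Gaussian Poincar\'e inequality, and then \eqref{bessel} for the sum of the laws of the $\xi_i$:
\begin{equation}\label{Qvar}
\E Q^2\le\E\|B^{1/2}\nabla Q\|^2\le\sum_i\E(1-\cos\la\zeta,\xi_i\ra)^2\le\delta .
\end{equation}
The last step uses $(1-\cos t)^2\le\min(t^2,t^4/4)$. Thus $\E T\le8\sqrt\delta$.

\medskip\noindent\textbf{Step 3.}
We have $\log\E e^R=\int_0^1\E_sR\,ds$. Let $\beta=\beta_{1-s}(f)$. By Lemma~\ref{lem:ward}(i), the event $\{|t_f|>u\}$ has probability at most $2e^{-u^2/(2\beta)}$ under $\E_s$. Therefore
\[
\E_s\big[t_f^2\ind\{|t_f|>1\}\big]\le2(1+2\beta)e^{-1/(2\beta)}\le8\beta e^{-1/(4\beta)} .
\]
Lemma~\ref{lem:ward}(ii) with $\psi\equiv1$ now gives
\[
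\E_sR\le\int\ell(\beta_1)\,d\mu+16\int\beta_{1-s}\,e^{-1/(4\beta_{1-s})}\,d\mu .
\]
Since $\beta_t(\xi_i-\xi_i')\le4\max\{\beta_t(\xi_i),\beta_t(\xi_i')\}$, every nondecreasing $F\ge0$ satisfies
\begin{equation}\label{symm}
\int F(\beta_t)\,d\mu\le\sum_i\E F(4b_i(t)).
\end{equation}
We conclude that
\begin{equation}\label{eR}
\log\E e^R=\int_0^1\E_sR\,ds\le16\delta+64\Lambda .
\end{equation}
Together with \eqref{split} and Step~2, this yields $\E|\Pi-1|\le C(\sqrt\delta+\Lambda)$. \qed

\medskip
The next auxiliary lemma is an approximate Stein identity for $W$ under the tilted law. Set
\[
D=\sum_i\la B\xi_i,\xi_i\ra,\qquad\tau=\la B\Gamma S,S\ra .
\]

\begin{lemma}\label{lem:stein}
Under the assumptions of Theorem~\ref{thm:main}, for all large $n$ and all $g\in C^2(\R)$ with $|g|,|g'|,|g''|\le1$,
\[
\big|\Et\big[(2W-D)g(W)-\tau g'(W)\big]\big|\le C\sigma\sqrt\Delta .
\]
\end{lemma}

\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
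We prove a local limit theorem for $W$ under the tilted law. For other uses of Stein identities to obtain local limit theorems, see \cite{BRR}.

\medskip\noindent\textbf{Step 1.}
Let $M\in\{I,B\Gamma\}$ and $|s|\le1$, and put $\Theta=I-sM/\sigma$. For large $n$ we have $I/2\preceq\Theta\preceq2I$. Apply Theorem~\ref{thm:laplace} and \eqref{compare} to the vectors $\xi_i$ and to the vectors $\Theta^{1/2}\xi_i$. This gives $\E e^{-W}\sim h$ and
\begin{align}
\Et\exp\Big\{\frac{s\la MS,S\ra}{2\sigma}\Big\}
&\sim\det\Big(I-\frac s\sigma MB\Gamma\Big)^{-1/2}\notag\\
&=\exp\Big\{\frac{s\tr(MB\Gamma)}{2\sigma}+\frac{s^2\tr\{(MB\Gamma)^2\}}{4\sigma^2}+O(\sigma^{-1})\Big\}.\label{mgf}
\end{align}
Taking $M=I$ shows that, under the tilted law, $(W-m)/\sigma$ converges to $N(0,1)$ in distribution and with all moments. Taking $M=B\Gamma$ gives
\begin{equation}\label{tau}
\Et(\tau-2\sigma^2)^2\le C\sigma^2 .
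\end{equation}

\noindent\textbf{Step 2.}
We show that $\Et|D-2m|=o(\sigma)$. Let $b_i=\la B\xi_i,\xi_i\ra$, so that $n\E b_1=2m$. Let $\varepsilon_i$ be independent random signs, independent of the sample, and let $(\mathbf u_i)$ be the standard basis of $\R^n$. The vectors
\[
(\xi_i,\ \varepsilon_i\sqrt{b_i}\,\mathbf u_i)\in\h\oplus\R^n
\]
are independent and centered, and their squared norms are at most $2\|\xi_i\|^2$. Their sum has squared norm $2W+D$ and covariance $\Gamma\oplus(\E b_1)I$. By Theorem~\ref{thm:laplace} and Lemma~\ref{lem:elem}(iv),
\[
\E e^{-W-D/2}\sim h\,(1+\E b_1)^{-n/2}\le h\exp\{-m+n(\E b_1)^2/4\}\le he^{-m+\Delta}.
\]
Thus $\Et e^{(2m-D)/2}\le C$, and so $\Et(2m-D)_+\le C$. Lemma~\ref{lem:stein} with $g\equiv1$, together with Step~1, gives $\Et(D-2m)=2\Et(W-m)+o(\sigma)=o(\sigma)$. The claim follows, because $|y|=y+2(-y)_+$.

\medskip\noindent\textbf{Step 3.}
Let $k\in C^1(\R)$ be integrable, with $k$ and $k'$ bounded. Such a function vanishes at infinity. Put $g(y)=\int_{-\infty}^{y-m}k$. Lemma~\ref{lem:stein} and Step~2 give
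\[
2\,\Et[(W-m)g(W)]=\Et[\tau\,k(W-m)]+o(\sigma).
\]
The functions $z\mapsto g(m+\sigma z)$ are uniformly bounded, and they converge to $\ind\{z>0\}\int k$ uniformly away from $0$. By Step~1, the left side therefore equals $2\sigma(2\pi)^{-1/2}\int k+o(\sigma)$. Step~1 also gives $\Et k(W-m)^2\to0$. By \eqref{tau} and the Cauchy--Schwarz inequality, the right side equals $2\sigma^2\Et k(W-m)+o(\sigma)$. Hence
\begin{equation}\label{llt}
\sigma\,\Et k(W-m)\to\frac1{\sqrt{2\pi}}\int k .
\end{equation}

\noindent\textbf{Step 4.}
The function $k_w(y)=e^y\ind\{y\le w\}$ lies between two functions admissible in Step~3 whose integrals are arbitrarily close to $e^w$. So \eqref{llt} holds for $k_w$, and
\[
\Pp(W\le m+w)=e^m\,\E e^{-W}\,\Et k_w(W-m)\sim\frac{he^{m+w}}{\sqrt{2\pi}\,\sigma}.
\]
This is \eqref{saddle}, and monotonicity in $w$ makes the convergence locally uniform. Finally, $Z$ is a sum of $n'$ i.i.d.\ Gaussian summands for every $n'$. By \eqref{lyap}, we can choose $n'$ so large that \ref{A2} holds. This proves the statement for $Z$. \qed

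\medskip\noindent\textbf{Proof of Proposition~\ref{prop:fixed}.}
For (i), take any sequence of laws in $\mathcal P_p(\Gamma,K)$ and any $y_n\ge x_n$. By passing to subsequences, we may assume that $y_n\to0$ or $\inf_ny_n>0$.

In the first case $\theta(y_n)\to\infty$, so \ref{A1} holds because $\Gamma$ has infinite rank. Condition \ref{A2} follows from \eqref{lyap} and $\theta(y_n)\le\theta(x_n)$, and Theorem~\ref{thm:main} applies.

In the second case, $S_n$ converges to $Z$ in distribution. Indeed, Lyapunov's theorem handles finite-dimensional projections, and the common covariance controls the remaining coordinates. The distribution function of $\|Z\|^2$ is continuous, and positive on $(0,\infty)$, so the ratio again tends to one.

For (ii), choose $c>0$ such that $\theta(x_n)\ge2cn^{1-2/p}$ for large $n$. Choose integers $n=n_j$ with $c\,n^{1-2/p}\lambda_j\to1$ as $j\to\infty$, and put $\theta=1/\lambda_j$. Then $x(\theta)\ge x_n$ for large $j$. Fix $\kappa\in(0,1)$ and let
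\[
X_1=Z_0+\sqrt{\lambda_j}\,\big(\sqrt{1-\kappa}\,G+\sqrt n\,\eta\big)e_j .
\]
Here $Z_0=Z-\la Z,e_j\ra e_j$, $G\sim N(0,1)$, and $\eta$ equals $\pm1$ with probability $\kappa/(2n)$ each and $0$ otherwise. These three variables are independent. The covariance of $X_1$ is $\Gamma$. The jump term has $p$-th moment $\kappa n^{p/2-1}\lambda_j^{p/2}\to\kappa c^{-p/2}$, and the Gaussian part has $p$-th moment at most $\E\|Z\|^p$. So the law belongs to $\mathcal P_p(\Gamma,K)$ if $\kappa$ is small and $j$ is large.

The variable $\theta\|S_n\|^2$ has the law of $\theta\|Z_0\|^2+Y_n^2$, where $Y_n$ is independent of $Z_0$. Moreover, $Y_n$ converges in law to a variable $Y$ with characteristic function
\[
\varphi_Y(t)=\exp\{-(1-\kappa)t^2/2-\kappa(1-\cos t)\}>e^{-t^2/2},\qquad t\neq0 .
\]
Removing the $j$-th coordinate multiplies $h$ by $\sqrt2$, lowers $\theta x(\theta)/2$ by $1/4$, and lowers $\sigma^2$ by $1/8$. Formula \eqref{saddle} for $Z_0$ therefore gives, locally uniformly in $y$,
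\[
\Pp\{\theta\|Z_0\|^2\le\theta x(\theta)-y^2\}\sim\sqrt2\,e^{-y^2/2}\,\Psi(\theta).
\]
By Fatou's lemma, the ratio at $x(\theta)$ has lower limit at least
\[
\sqrt2\,\E e^{-Y^2/2}=\sqrt2\,\E\varphi_Y(G)>\sqrt2\,\E e^{-G^2/2}=1 .
\]
This proves (ii). \qed

\medskip\noindent\textbf{Proof of Proposition~\ref{prop:iso}.}
Here $\theta=\theta(x_n)=u_n\sqrt{2d}/x_n$ and $\sigma(\theta)=u_n$. Since $x_n\ge d/2$, we have $\theta^2d^2\le8u_n^2d$. Part (i) follows from \eqref{lyap} and Theorem~\ref{thm:main}.

For (ii), take $X_i=\sqrt{1+\varepsilon_i}\,G_i$, with independent random signs $\varepsilon_i$ and standard Gaussian vectors $G_i$. Then $\E\|X_1\|^4=2d(d+2)\le6d^2$. Given the signs, $\|S_n\|^2$ has the law of $(1+\bar\varepsilon)\|Z\|^2$, where $\bar\varepsilon$ is their mean. On $\{\bar\varepsilon>-1\}$, write $x_n/(1+\bar\varepsilon)=x_n+2w_n/\theta$. Because $\theta x_n=u_n\sqrt{2d}$, the variable $w_n$ converges in law to $N(0,c/2)$. Formula \eqref{saddle} for $Z$ and Fatou's lemma give the lower bound $e^{c/4}$. \qed

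\medskip\noindent\textbf{Proof of Proposition~\ref{prop:lc}.}
By the monotonicity of $\delta_n$ and $\Lambda_n$, Theorem~\ref{thm:laplace} gives \eqref{mgf} for $M=I$. Hence $(W-m)/\sigma$ is asymptotically standard normal under the tilted law. Add to $W$ an independent standard exponential variable. Under the tilted law, the sum has density
\[
q(y)=\Et\big[e^{-(y-W)}\ind\{W\le y\}\big]=\frac{e^{-y}\,\Pp(W\le y)}{\E e^{-W}},
\]
which is log-concave by assumption. The laws with densities $z\mapsto\sigma q(m+\sigma z)$ converge weakly to $N(0,1)$. For log-concave densities, weak convergence to a law with a continuous density implies uniform convergence of the densities \cite[Proposition~2]{CS}. So $\sigma q(m+w)\to(2\pi)^{-1/2}$ locally uniformly in $w$. Since $\E e^{-W}\sim h$, this is \eqref{saddle}. \qed

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:boot}.}
Normalize so that $\theta=1$. The assumption becomes $\gamma:=n\E\|\xi_1\|^4\to0$. Both bootstrap sums have conditional covariance
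\[
\widehat\Gamma=\sum_i\xi_i\otimes\xi_i-n^{-1}S\otimes S .
\]
The subtracted term has expected trace $\E\|\xi_1\|^2\le\sqrt\gamma$. Put $E=\widehat\Gamma-\Gamma$. By Chebyshev's inequality, $\|E\|_\hs\to0$ in probability. Likewise, $\tr(ME)\to0$ in probability for every deterministic sequence $M$ with operator norm at most one.

We use hats for the quantities defined from $\widehat\Gamma$. When $\|E\|_\hs\le1/2$,
\[
\big|2\log(h/\widehat h)-\tr(BE)\big|\le\|E\|_\hs^2 .
\]
The resolvent identity gives $\widehat B\widehat\Gamma-B\Gamma=BE\widehat B=BEB-BE\widehat BEB$. It follows that
\[
|\widehat\sigma-\sigma|\le\|E\|_\hs,\qquad\big|2(\widehat m-m)-\tr(B^2E)\big|\le\|E\|_\hs^2 .
\]
For the empirical bootstrap, the conditional version of $\Delta$ is at most $16\sum_i\|\xi_i\|^4$, which tends to zero in probability.

Realize all rows on one probability space. Every subsequence has a further subsequence along which these convergences hold almost surely. Along it, apply Theorem~\ref{thm:main} conditionally on the sample, with $w=m-\widehat m\to0$. Both bootstrap probabilities are then asymptotic to $\widehat he^m/(\sqrt{2\pi}\,\widehat\sigma)\sim\Psi(1)$. By Theorem~\ref{thm:main}, so is $\Pp(W\le m)$. \qed

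\section{Appendix: Proofs of results in Section~\ref{sec:app}}

We have $\omega_n^2=\|S_n\|^2$ in $L^2[0,1]$, with $X_i(s)=\ind\{U_i\le s\}-s$. In the basis $e_j(s)=\sqrt2\sin(\pi js)$,
\[
\lambda_j=(\pi j)^{-2},\qquad\la X_i,e_j\ra=\sqrt{2\lambda_j}\cos(\pi jU_i).
\]
Comparison with an integral shows that $x(\theta)\le1/(2\sqrt\theta)$, and that $x(\theta)\sim1/(2\sqrt\theta)$ as $\theta\to\infty$. It also gives
\begin{equation}\label{bcvm}
b_i(t)\le\frac{2\theta}n\sum_{j\ge1}\frac1{\pi^2j^2+t\theta}\le\frac\theta n\min\{1,(t\theta)^{-1/2}\}.
\end{equation}
Since $e^{-1/(16b)}\le Cb^2$, we obtain
\begin{equation}\label{dcvm}
\delta_n(\theta)\le\frac\theta n,\qquad
\Lambda_n(\theta)\le C\int_0^1\sum_i\E b_i(t)^3\,dt\le C\Big(\frac\theta n\Big)^2 .
\end{equation}
The necessity part of Proposition~\ref{prop:cvm} uses the following auxiliary lemma.

\begin{lemma}\label{lem:second}
For every sufficiently small fixed $\epsilon>0$, with $\theta=\epsilon n$,
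\[
\limsup_{n\to\infty}\frac{\E e^{-\theta\omega_n^2/2}}{h(\theta)}<1 .
\]
\end{lemma}

\noindent\textbf{Proof of Proposition~\ref{prop:cvm}.}
We first check log-concavity. Let $\mathbf U$ be the vector of order statistics, and let $\mathbf c$ have entries $(2i-1)/(2n)$. The usual computing formula reads
\[
\omega_n^2=\frac1{12n}+\|\mathbf U-\mathbf c\|^2 .
\]
The vector $\mathbf U$ is uniform on a simplex. By the Brunn--Minkowski inequality, the nondecreasing function $r\mapsto\log\Pp(\|\mathbf U-\mathbf c\|\le r)$ is concave. Composing it with the concave function $r=\{x-1/(12n)\}^{1/2}$ shows that $x\mapsto\Pp(\omega_n^2\le x)$ is log-concave.

Suppose that $\sqrt n\,x_n\to\infty$, and let $y_n\ge x_n$. If $y_n$ is bounded away from zero, the central limit theorem applies. If $y_n\to0$, then $\theta(y_n)\to\infty$ and $\theta(y_n)\le1/(4y_n^2)=o(n)$. By \eqref{dcvm}, Proposition~\ref{prop:lc} applies. This proves sufficiency.

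Conversely, suppose that the uniform convergence holds while $\sqrt n\,x_n$ stays bounded along a subsequence. Let $\theta=\epsilon n$, $W=\theta\omega_n^2/2$, $W_0=\theta\omega^2/2$ and $m=\theta x(\theta)/2$. Choose $\epsilon$ so small that Lemma~\ref{lem:second} applies and $x_n\le x(\theta)/2$ eventually along the subsequence. Then
\[
\E e^{-W}=\int_0^\infty e^{-y}\Pp(W\le y)\,dy
\ge(1-o(1))\int_{m/2}^\infty e^{-y}\Pp(W_0\le y)\,dy .
\]
The last integral is at least $\E[e^{-W_0}\ind\{W_0\ge m/2\}]$. Under its tilted law, $W_0$ has mean $m\to\infty$ and variance $\sigma^2(\theta)\le m$. By Chebyshev's inequality, this expectation equals $(1-o(1))h(\theta)$. This contradicts Lemma~\ref{lem:second}. \qed

\section{Appendix: Proofs of auxiliary lemmas}

\noindent\textbf{Proof of Lemma~\ref{lem:stein}.}
Write $\xi=\xi_n$, $v=\|\xi\|^2$ and $S'=S-\xi$, and set $W'=\|S'\|^2/2$ and $\tau'=\la B\Gamma S',S'\ra$. We take $n$ so large that $\sigma\ge2$ and $\Delta$ is small. Since $2\sigma^2\le\tr\Gamma=n\E v$, Lemma~\ref{lem:elem}(iv) gives
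\begin{equation}\label{Ev}
\sigma^2\,\E v\le n(\E v)^2/2\le\Delta .
\end{equation}

\noindent\textbf{Step 1.}
We collect some moment bounds. The covariance of $S'$ is $(1-1/n)\Gamma$. Let $\Theta$ commute with $\Gamma$ and satisfy $0\preceq\Theta\preceq I$. Replacing $\Gamma$ by $(1-1/n)\Gamma$ multiplies $\det(I+\Theta\Gamma)^{-1/2}$ by at most $e^{\E v/2}=1+o(1)$. Thus Theorem~\ref{thm:laplace} and the second identity in \eqref{fourier} give
\begin{equation}\label{shift}
\sup_{a\in\h}\E e^{-\|S'+a\|^2/2}\le2h .
\end{equation}
Completing the square, we obtain for all $a,f\in\h$
\begin{equation}\label{subg}
\E\big[e^{\la f,S'+a\ra}e^{-\|S'+a\|^2/2}\big]\le2h\,e^{\|f\|^2/2}.
\end{equation}
Next take $\Theta=I-B\Gamma/\sigma^2$. Since $\tr\{(B\Gamma)^2\}=2\sigma^2$, we have $\det(I+\Theta\Gamma)^{-1/2}\le e^2h$. Theorem~\ref{thm:laplace} for the vectors $\Theta^{1/2}\xi_i$ gives $\E e^{-W+\tau/(2\sigma^2)}\le Ch$, and the same bound holds for $(W',\tau')$. Consequently,
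\begin{equation}\label{tau2}
\E[\tau^ke^{-W}]+\E[(\tau')^ke^{-W'}]\le C\sigma^{2k}h,\qquad k=1,2 .
\end{equation}
Finally, let $U=W-W'=\la\xi,S'\ra+v/2$. If $0<v\le1$, then $|U|\le\sqrt v\,(|\la\xi/\sqrt v,S'\ra|+1)$. So \eqref{subg} implies that, on $\{v\le1\}$,
\begin{equation}\label{Umom}
\E\big[|U|^ke^{2|U|}e^{-W'}\bigm|\xi\big]\le Cv^{k/2}h,\qquad k=2,4 .
\end{equation}

\noindent\textbf{Step 2.}
Let $F(y)=e^{-y}g(y)$. The functions $F,F',F''$ are bounded in modulus by $4e^{-y}$. Put
\[
J=F(W)-F(W')-\la\xi,S'\ra F'(W').
\]
We have $\sum_i\la B\xi_i,S-\xi_i\ra=\la BS,S\ra-D$. The vector $\xi$ is independent of $S'$, with mean zero and covariance $\Gamma/n$. By symmetry among the summands,
\begin{align}
\E[(\la BS,S\ra-D)F(W)]&=n\E[\la B\xi,S'\ra F(W)]\notag\\
&=\E[\tau'F'(W')]+n\E[\la B\xi,S'\ra J].\label{ident}
\end{align}

On $\{v\le1\}$, Taylor's formula gives $|J|\le Ce^{-W'}(U^2e^{|U|}+v)$. Also,
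\[
n\E[\la B\xi,S'\ra^2\mid S']=\la B^2\Gamma S',S'\ra\le\tau' .
\]
By the Cauchy--Schwarz inequality, \eqref{tau2} and \eqref{Umom},
\[
n\E\big[|\la B\xi,S'\ra J|\ind\{v\le1\}\big]
\le C\big(\E[\tau'e^{-W'}]\big)^{1/2}\big(hn\E[v^2\ind\{v\le1\}]\big)^{1/2}\le C\sigma\sqrt\Delta\,h .
\]
On $\{v>1\}$, we use the bound
\[
|\la B\xi,S'\ra J|\le(|\la B\xi,S\ra|+v)e^{-W}+C|\la B\xi,S'\ra|(1+|\la\xi,S'\ra|)e^{-W'} .
\]
By \eqref{subg} with $a=\xi$ and with $a=0$, its conditional expectation given $\xi$ is at most $Cvh$. This part therefore contributes at most $Chn\E[v\ind\{v>1\}]\le C\Delta h$. Hence the last term of \eqref{ident} has modulus at most $C\sigma\sqrt\Delta\,h$.

\medskip\noindent\textbf{Step 3.}
We now replace $\tau'F'(W')$ by $\tau F'(W)$. Note that $\tau-\tau'=2\la B\Gamma\xi,S\ra-\la B\Gamma\xi,\xi\ra$, and that
\[
|\tau F'(W)-\tau'F'(W')|\le C\tau'|U|e^{|U|}e^{-W'}+C|\tau-\tau'|e^{-W}.
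\]
On $\{v\le1\}$, the bounds \eqref{subg}--\eqref{Umom} show that the conditional expectation of the right side given $\xi$ is at most $C\sigma^2\sqrt v\,h$. On $\{v>1\}$, we bound the two terms separately. By the Cauchy--Schwarz inequality, \eqref{shift} and \eqref{tau2},
\[
\E\big[(\tau e^{-W}+\tau'e^{-W'})\ind\{v>1\}\big]\le C\sigma^2\,\Pp(v>1)^{1/2}\,h .
\]
In view of \eqref{Ev}, the total error is at most $C\sigma^2(\E v)^{1/2}h\le C\sigma\sqrt\Delta\,h$.

We have shown that
\[
\big|\E[(\la BS,S\ra-D)F(W)-\tau F'(W)]\big|\le C\sigma\sqrt\Delta\,h .
\]
Now $F'(y)=e^{-y}\{g'(y)-g(y)\}$, and $\la BS,S\ra+\tau=2W$ because $B+B\Gamma=I$. Dividing by $\E e^{-W}\sim h$ completes the proof. \qed

\medskip\noindent\textbf{Proof of Lemma~\ref{lem:second}.}
For each $n$, project onto $e_1,\dots,e_d$, with $d\ge\theta$ so large that the ratio in the statement changes by at most $1/n$. We use the notation from the proof of Theorem~\ref{thm:laplace}, for the summands $\xi_i=\sqrt{\theta/n}\,X_i$. By \eqref{fourier}, the ratio equals $\E\Pi$. By \eqref{bcvm} and \eqref{dcvm},
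\[
b_i(1)\le\sqrt{\epsilon/n},\qquad\delta\le\epsilon,\qquad\Lambda\le C\epsilon^2 .
\]
Below, $o(1)$ refers to $n\to\infty$ with $\epsilon$ fixed, and the constants in $O(\cdot)$ are absolute.

\medskip\noindent\textbf{Step 1.}
Apply Lemma~\ref{lem:ward}(ii) with $\psi(r)=1-e^{-r}\le r$. Both $t^2\ind\{|t|>1\}$ and $\chi(t)^2$ are at most $t^6$, and $\E_st_f^6\le C\beta_{1-s}(f)^3$ by Lemma~\ref{lem:ward}(i). With \eqref{symm}, \eqref{eR} and \eqref{dcvm}, this gives
\[
\int_0^1\E_s[R\psi(R)]\,ds\le C\delta\int_0^1\E_sR\,ds+C\int_0^1\sum_i\E b_i(t)^3dt\le C\epsilon^2 .
\]
Since $\E e^{sR}\le\E e^R\le C$, it follows that $\E[(e^R-1)\psi(R)]\le C\epsilon^2$. Hence
\begin{equation}\label{tailR}
\E[e^R\ind\{R>1\}]\le C\epsilon^2 .
\end{equation}

\noindent\textbf{Step 2.}
Here $y_i=-s_1^2/2+(A-\mathrm iQ)/n$ and $V=ns_1^4$. On $\{T\le1\}$, the sum in \eqref{logPi} therefore equals $-V/8+O(n^{-1/2})$. We expand the exponential on this event, and use $|\Pi|\le e^R$ on its complement. This gives
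\[
\Big|\Pi-\Big(1+A-\frac V8-\mathrm iQ-\frac{Q^2}2\Big)\Big|
\le e^R\ind\{R>1\}+C\big\{T^3+(A+V)T+n^{-1/2}\big\}.
\]
By Minkowski's inequality, $\|A\|_{L^3}+\|V\|_{L^3}\le C\epsilon$. Let $Q_0=\frac n6\E_\xi\la\zeta,\xi_1\ra^3$. Then $\|Q-Q_0\|_{L^3}\le Cn(\epsilon/n)^{5/4}=o(1)$. Since $Q_0$ is a cubic polynomial of a Gaussian vector, hypercontractivity and \eqref{Qvar} give $\|Q_0\|_{L^3}\le C\sqrt\epsilon+o(1)$. Combining these bounds with \eqref{tailR},
\begin{equation}\label{expansion}
\E\Pi=1+\E(A-V/8)-\tfrac12\E Q_0^2+O(\epsilon^{3/2})+o(1).
\end{equation}

\noindent\textbf{Step 3.}
Regarded as a process indexed by the value $u$ of $U_1$, the Gaussian variable $\sqrt n\la\zeta,\xi_1\ra$ has covariance
\[
L(u,u')=\sum_{j\le d}2a_j\cos(\pi ju)\cos(\pi ju'),\qquad a_j=\frac\theta{\pi^2j^2+\theta}.
\]
Let $l(u)=L(u,u)$. We have $\iint L^2=2\Var l(U_1)=\sum_ja_j^2\le\sqrt\theta/2$. Wick's formula gives
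\[
\E A=\frac1{8n}\int l^2+o(1),\qquad\E V=\frac1n\Big\{\Big(\int l\Big)^2+2\iint L^2\Big\},
\]
so that $\E(A-V/8)=o(1)$. It also gives
\[
\E Q_0^2=\frac1{36n}\iint\big\{6L(u,u')^3+9\,l(u)L(u,u')l(u')\big\}\,du\,du'\ge\frac1{6n}\iint L^3,
\]
because $L$ is positive semidefinite.

For positive integers $i,j,k$, the integral $\int_0^1\cos(\pi iu)\cos(\pi ju)\cos(\pi ku)\,du$ equals $1/4$ if one index is the sum of the other two, and it vanishes otherwise. For $i,j\le\sqrt\theta/\pi$, we have $a_i,a_j\ge1/2$ and $a_{i+j}\ge1/5$. Hence
\[
\iint L^3=\frac32\sum_{i+j\le d}a_ia_ja_{i+j}\ge\frac3{40}\Big\lfloor\frac{\sqrt\theta}\pi\Big\rfloor^2 .
\]
Substituting into \eqref{expansion}, we obtain
\[
\limsup_{n\to\infty}\E\Pi\le1-\frac\epsilon{160\pi^2}+C\epsilon^{3/2},
\]
which is less than one for all sufficiently small $\epsilon$. \qed

\end{document}
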